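\documentclass[10pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Elliptic integral proof of the modular form inequalities for optimal sphere packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the five modular form inequalities behind the optimal sphere packings in dimensions 8 and 24. Four follow by integrating $\sqrt{x(x+b)}\le x+b/2$, and the fifth by truncating $q$-series.
\end{abstract}

\maketitle

\section{Introduction}

The sphere packing problem was solved in dimension $8$ by Viazovska \cite{V} and in dimension $24$ by Cohn--Kumar--Miller--Radchenko--Viazovska \cite{CKMRV}.
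Both papers use quasimodular forms to build an optimal test function for the linear programming bound of Cohn and Elkies \cite{CE}.
That these functions and their Fourier transforms have the right signs is a consequence of the next two theorems.
The notation is recalled in Section \ref{sec:prelim}; the functions $\psi_8$ and $\psi_{24}$ are both called $\psi_S$ in the literature.

\begin{theorem}[Viazovska \cite{V}]
\label{thm:8}
Let
\[
\phi_0=1728\,\frac{(E_2E_4-E_6)^2}{E_4^3-E_6^2},\qquad
\psi_8=-128\left(\frac{\Theta_3^4+\Theta_2^4}{\Theta_4^8}+\frac{\Theta_2^4-\Theta_4^4}{\Theta_3^8}\right).
\]
Every $t>0$ satisfies\footnote{In \cite[Theorem 1.1]{L1}, inequality \eqref{eq:8hard} is displayed with the opposite sign. This is a misprint: \eqref{eq:8hard} is the inequality proved in \cite[Section 5]{L1} and needed in \cite{V}.}
\begin{align}
\phi_0(it)-\frac{36}{\pi^2}\psi_8(it)&>0,\label{eq:8easy}\\
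\phi_0(it)+\frac{36}{\pi^2}\psi_8(it)&<0.\label{eq:8hard}
\end{align}
\end{theorem}

\begin{theorem}[Cohn et al.\ \cite{CKMRV}]
\label{thm:24}
Let
\[
\varphi=-\frac{49E_2^2E_4^3-25E_2^2E_6^2-48E_2E_4^2E_6-25E_4^4+49E_4E_6^2}{\Delta^2},\qquad
\psi_{24}=-\frac{\Theta_2^{20}(2\Theta_2^8+7\Theta_2^4\Theta_4^4+7\Theta_4^8)}{\Delta^2}.
\]
Every $t>0$ satisfies
\begin{align}
\varphi(it)+\frac{432}{\pi^2}\psi_{24}(it)&<0,\label{eq:24easy}\\
\varphi(it)-\frac{432}{\pi^2}\psi_{24}(it)&>0,\label{eq:24hard}
\end{align}
and every $t\ge1$ satisfies
\begin{equation}
t^{10}\left(\varphi\left(\frac it\right)-\frac{432}{\pi^2}\psi_{24}\left(\frac it\right)\right)\ge\frac{725760}{\pi}e^{2\pi t}\left(t-\frac{10}{3\pi}\right).\label{eq:24harder}
\end{equation}
\end{theorem}

The first proofs were computer-assisted.
Romik \cite{R} proved Theorem \ref{thm:8} by hand, splitting the range at $t=1$ and using the values of the forms at $z=i$.
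Lee \cite{L1} then proved both theorems by showing that the quotients of the forms being compared are monotone on the imaginary axis.
His argument uses Serre derivatives, second order differential identities and the positivity of several extremal quasimodular forms, and for \eqref{eq:24harder} it needs a further monotonicity theorem and three auxiliary inequalities.
Its $8$-dimensional part is the route adopted in the formalization project \cite{H}.
Later, Lee \cite{L2} reproved one of the $24$-dimensional inequalities with positive forms of higher level, obtained from monotone functions of the shape $t^mF(it)$.

Here we work with one value of $t$ at a time.
Put $a=\Theta_2(it)^4$ and $b=\Theta_4(it)^4$, and consider the density
\[
\sqrt{x(x+b)(a-x)},\qquad 0\le x\le a.
\]
Up to constant factors, $\Delta\phi_0$ is the square of its mass, and $-\Delta^2\varphi$ is the square of its mass times its \emph{variance} (Proposition \ref{prop:int}).
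Both quantities are positive, which gives \eqref{eq:8easy} and \eqref{eq:24easy}.
Both increase when the density does, so we may replace $\sqrt{x(x+b)}$ by $x+b/2$.
The integrals then become elementary, and their values give \eqref{eq:8hard} and \eqref{eq:24hard}.
For \eqref{eq:24harder} we view $-\Delta^2\varphi$ as a \emph{difference of two squares} and bound the two terms by the beginnings of their $q$-expansions.
The only facts we quote are the classical formulas of Section \ref{sec:prelim}, and all computations are displayed in the text.

Some ingredients come from earlier work.
We clear denominators as in \cite{R,L1}.
The elementary identity \eqref{eq:F} also follows from two identities in \cite[Appendix B]{L1}.
In the last step of the proof of \eqref{eq:24harder}, both the treatment of $t\le\frac{10}{3\pi}$ and the use of $\Delta(it)<e^{-2\pi t}$ are Lee's, and termwise estimates after $t\mapsto1/t$ already occur in \cite{R}.
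Elliptic integrals appear in the computer-assisted inequalities for universal optimality \cite{CKMRV2}, and the hypergeometric formulas of Nakaya \cite{N} are applied to the positivity of quasimodular forms in \cite{L3}.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $t>0$ and $q=e^{-2\pi t}$, and a form written without an argument is evaluated at $z=it$.
For the first two subsections, see \cite[\S\S2, 3.1, 5.1]{Z}.

\subsection{Quasimodular forms}

With $\sigma_k(n)=\sum_{d\mid n}d^k$, the Eisenstein series and the discriminant are
\begin{gather*}
E_2=1-24\sum_{n\ge1}\sigma_1(n)q^n,\qquad E_4=1+240\sum_{n\ge1}\sigma_3(n)q^n,\qquad E_6=1-504\sum_{n\ge1}\sigma_5(n)q^n,\\
\Delta=\frac{E_4^3-E_6^2}{1728}=q\prod_{n\ge1}(1-q^n)^{24}.
\end{gather*}
In particular $0<\Delta<q$.
Ramanujan's formulas for the derivatives of $E_4$ and $E_6$ read
\begin{equation}
\label{eq:AB}
A:=E_2E_4-E_6=720\sum_{n\ge1}n\sigma_3(n)q^n,\qquad B:=E_4^2-E_2E_6=1008\sum_{n\ge1}n\sigma_5(n)q^n.
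\end{equation}
On the imaginary axis, the transformation laws are
\begin{equation}
\label{eq:ES}
E_2(i/t)=-t^2E_2+\frac{6t}{\pi},\qquad E_4(i/t)=t^4E_4,\qquad E_6(i/t)=-t^6E_6,\qquad \Delta(i/t)=t^{12}\Delta.
\end{equation}

\subsection{Thetanull functions}

Let
\[
\Theta_2=\sum_{n\in\mathbb Z}q^{(n+1/2)^2/2},\qquad\Theta_3=\sum_{n\in\mathbb Z}q^{n^2/2},\qquad\Theta_4=\sum_{n\in\mathbb Z}(-1)^nq^{n^2/2}.
\]
The numbers $a:=\Theta_2^4$ and $b:=\Theta_4^4$ are positive, $\Theta_3^4=a+b$, and
\begin{gather}
E_4=a^2+ab+b^2,\qquad 2E_6=(a+2b)(2a+b)(b-a),\qquad256\Delta=a^2b^2(a+b)^2,\label{eq:Eab}\\
\Theta_2(i/t)^4=t^2b,\qquad\Theta_4(i/t)^4=t^2a.\label{eq:TS}
\end{gather}

\subsection{Weierstrass functions}
\label{subsec:wp}

Let $\wp$ and $\zeta$, with $\zeta'=-\wp$, be the Weierstrass functions of the rectangular lattice with half-periods $\omega_1=\pi/2$ and $\omega_3=i\pi t/2$.
We need the following facts \cite[\S\S23.2, 23.3, 23.5, 23.6, 23.8]{NIST}.
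First,
\begin{equation}
\label{eq:wp}
\wp'^2=4(\wp-e_1)(\wp-e_2)(\wp-e_3),\qquad e_1=\frac{a+2b}3,\quad e_2=\frac{a-b}3,\quad e_3=-\frac{2a+b}3.
\end{equation}
Second, $\wp(\omega_3+u)$ is real and increases from $e_3$ to $e_2$ as $u$ goes from $0$ to $\pi/2$.
Third,
\begin{equation}
\label{eq:eta}
-\int_0^{\pi/2}\wp(\omega_3+u)\,\dd u=\zeta(\omega_3+\omega_1)-\zeta(\omega_3)=\zeta(\omega_1)=\frac\pi6E_2.
\end{equation}

\section{Quasimodular forms as elliptic integrals}

The numerators of $\phi_0$ and $\varphi$ are $\Delta\phi_0=A^2$ and
\begin{equation}
\label{eq:F}
F:=-\Delta^2\varphi=49E_4A^2-25B^2,
\end{equation}
as one sees by expanding the two squares.
In this section we write $A$ and $F$ as integrals and then estimate the integrands.

\subsection{Mass and variance}

For a continuous function $w\ge0$ on $[0,a]$, set
\[
D(w):=\frac12\int_0^a\!\!\int_0^a(x-y)^2w(x)w(y)\,\dd x\,\dd y.
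\]
If $\ell(x)=\alpha x+\beta$, expanding $(\ell(x)-\ell(y))^2$ gives the usual variance identity
\begin{equation}
\label{eq:var}
\alpha^2D(w)=\int_0^aw\,\dd x\int_0^a\ell^2w\,\dd x-\left(\int_0^a\ell w\,\dd x\right)^2.
\end{equation}
The first formula below is classical, and both come from the standard reduction of elliptic integrals by exact differentials.

\begin{proposition}
\label{prop:int}
Let $P(x)=x(x+b)(a-x)$. Then
\[
A=\frac{45}{2\pi}\int_0^a\sqrt P\,\dd x,\qquad F=\left(\frac{945}{2\pi}\right)^2D\big(\sqrt P\big).
\]
\end{proposition}

\begin{proof}
Put $\xi=3x-a+b$. By \eqref{eq:Eab},
\[
27P(x)=(\xi+a-b)(\xi+a+2b)(2a+b-\xi)=-\xi^3+3E_4\xi-2E_6=:Q(\xi).
\]
For a polynomial $f$, write $\av f=\frac1\pi\int_0^af(\xi)\,\dd x/\sqrt{P}$.
Under the substitution $x=e_2-\wp(\omega_3+u)$, the variable $x$ decreases from $a$ to $0$ for $0\le u\le\pi/2$, and \eqref{eq:wp} gives $\xi=-3\wp(\omega_3+u)$ and $\dd x=-2\sqrt P\,\dd u$.
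Together with \eqref{eq:eta}, this shows
\[
\av1=1,\qquad\av\xi=E_2.
\]

Since $f\sqrt Q$ vanishes at both endpoints, its derivative integrates to zero.
That is, $\av{2f'Q+fQ'}=0$, where primes denote derivatives in $\xi$.
We have $Q'=3(E_4-\xi^2)$ and $\xi Q'=3Q-6(E_4\xi-E_6)$, so the choices $f=1,\ \xi,\ \xi^2,\ Q$ give, in this order,
\[
\av{\xi^2}=E_4,\qquad
5\av Q=6\av{E_4\xi-E_6}=6A,\qquad
7\av{\xi Q}=6\av{E_4\xi^2-E_6\xi}=6B,\qquad
\av{\xi^2Q}=E_4\av Q.
\]
Now $\av{fQ}=\frac{27}\pi\int_0^af(\xi)\sqrt P\,\dd x$, so the second relation is the formula for $A$.
By \eqref{eq:F}, the last three relations, and \eqref{eq:var} with $\ell=\xi$,
\[
F=\left(\frac{35}6\right)^2\left(\av Q\av{\xi^2Q}-\av{\xi Q}^2\right)=\left(\frac{35}6\cdot\frac{27}\pi\cdot3\right)^2D\big(\sqrt P\big).\qedhere
\]
\end{proof}

\subsection{Algebraic upper bounds}

\begin{proposition}
\label{prop:bounds}
For every $t>0$,
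\[
0<A<\frac3{2\pi}\,a^{3/2}(4a+5b),\qquad0<F<\frac{54}{\pi^2}\,a^5(4a+7b)^2.
\]
\end{proposition}

\begin{proof}
On $0<x<a$, the inequality of arithmetic and geometric means gives
\[
0<\sqrt{P(x)}<W(x):=\left(x+\frac b2\right)\sqrt{a-x}.
\]
The moments of $W$ are
\[
m_k:=\int_0^a(a-x)^kW(x)\,\dd x=\int_0^av^{k+1/2}\left(a+\frac b2-v\right)\dd v=a^{k+3/2}\,\frac{4a+(2k+5)b}{(2k+3)(2k+5)}.
\]
By Proposition \ref{prop:int} we have $0<A<\frac{45}{2\pi}m_0$, which is the first claim.
The definition of $D$ shows that $0<D(\sqrt P)<D(W)$, and $D(W)=m_0m_2-m_1^2$ by \eqref{eq:var}.
As $945=15\cdot63=27\cdot35$, we obtain
\[
0<F<\frac{a^5}{4\pi^2}\Big(945(4a+5b)(4a+9b)-729(4a+7b)^2\Big).
\]
The second claim follows, since $(4a+5b)(4a+9b)<(4a+7b)^2$ and $945-729=4\cdot54$.
\end{proof}

\section{8-dimensional inequalities}

\begin{proof}[Proof of Theorem \ref{thm:8}]
By \eqref{eq:Eab},
\[
-2\Delta\psi_8=a^2\big((2a+b)(a+b)^2+(a-b)b^2\big)=a^3(2a^2+5ab+5b^2)=\frac{a^3}8\big((4a+5b)^2+15b^2\big).
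\]
Proposition \ref{prop:bounds} therefore gives
\begin{equation}
\label{eq:8chain}
0<\Delta\phi_0=A^2<\frac9{4\pi^2}a^3(4a+5b)^2<-\frac{36}{\pi^2}\Delta\psi_8.
\end{equation}
Dividing by $\Delta>0$, we get both \eqref{eq:8easy} and \eqref{eq:8hard}.
\end{proof}

\section{24-dimensional inequalities}

We turn to Theorem \ref{thm:24}, whose three inequalities are called easy, hard and harder in \cite{L1}. Put
\[
G:=-\Delta^2\psi_{24}=a^5(2a^2+7ab+7b^2)=\frac{a^5}8\big((4a+7b)^2+7b^2\big).
\]

\subsection{The easy and hard inequalities}

Proposition \ref{prop:bounds} gives
\begin{equation}
\label{eq:24chain}
0<F<\frac{54}{\pi^2}a^5(4a+7b)^2<\frac{432}{\pi^2}G.
\end{equation}
After division by $\Delta^2$ this says $0<-\varphi<-\frac{432}{\pi^2}\psi_{24}$, which proves \eqref{eq:24easy} and \eqref{eq:24hard}.

\begin{remark}
The argument also explains the constants.
Through Proposition \ref{prop:int}, the positive members of each of the chains \eqref{eq:8chain} and \eqref{eq:24chain} are continuous homogeneous functions of $(a,b)$ of a common degree.
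They agree at $b=0$, where $\sqrt P=W$.
By \eqref{eq:TS}, $b/a\to0$ as $t\to0^+$, so neither $36/\pi^2$ in \eqref{eq:8hard} nor $432/\pi^2$ in \eqref{eq:24hard} can be lowered.
\end{remark}

\subsection{The harder inequality}

From now on $t\ge1$, so that $s:=\pi t>3$.
We normalize the values at $i/t$ by
\[
\wt F:=\frac{\pi^2}{864\,t^{14}}F(i/t),\qquad\wt G:=\frac1{2t^{14}}G(i/t),
\]
and estimate them separately.

\begin{lemma}
\label{lem:F}
$\wt F\le1-840(s-3)q$.
\end{lemma}

\begin{proof}
By \eqref{eq:AB} and \eqref{eq:ES},
\begin{align*}
\wt A&:=\frac\pi{6t^5}A(i/t)=E_4-\frac s6A=1-120\sum_{n\ge1}(ns-2)\sigma_3(n)q^n,\\
\wt B&:=\frac\pi{6t^7}B(i/t)=E_6+\frac s6B=1+168\sum_{n\ge1}(ns-3)\sigma_5(n)q^n,
\end{align*}
and \eqref{eq:F} at $i/t$ becomes $24\wt F=49E_4\wt A^2-25\wt B^2$.
Let $\varepsilon=840(s-3)q$.
All terms of both sums are positive, so $\wt A<1$ and $5\wt B\ge5+\varepsilon$.
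Also $\wt A>0$, because $A(i/t)>0$.
Using $0\le\sqrt{E_4}-1\le\frac12(E_4-1)$, we find
\[
0<7\sqrt{E_4}\,\wt A\le7\wt A+\frac72(E_4-1)=7-840\sum_{n\ge1}(ns-3)\sigma_3(n)q^n\le7-\varepsilon.
\]
Hence $24\wt F\le(7-\varepsilon)^2-(5+\varepsilon)^2=24(1-\varepsilon)$.
\end{proof}

\begin{lemma}
\label{lem:G}
$\wt G\ge1-280q$.
\end{lemma}

\begin{proof}
By \eqref{eq:TS}, $\wt G=b^5\big(b^2+\frac72a(a+b)\big)$.
Let $p=2q^{1/2}<1$.
The series for $\Theta_4$ alternates with decreasing terms, while those for $\Theta_3$ and $\Theta_2$ have positive terms. Thus
\[
b\ge(1-p)^4,\qquad a+b\ge(1+p)^4,\qquad a\ge16q^{1/2}(1+q)^4\ge8p(1+p^2),
\]
and so
\begin{align*}
\frac{\wt G}{(1-p)^{20}}&\ge(1-p)^8+28p(1+p^2)(1+p)^4\\
&=1+20p+140p^2+140p^3+294p^4+140p^5+140p^6+20p^7+p^8.
\end{align*}
On the other hand, $280q=70p^2$, and $(1-p)^{-20}$ has Taylor coefficients $c_n=\binom{n+19}{n}=1,20,210,1540,\dots$. Hence
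\[
\frac{1-280q}{(1-p)^{20}}=1+20p+140p^2+140p^3+\sum_{n\ge4}(c_n-70c_{n-2})p^n.
\]
The last sum is negative, because $\frac{c_n}{c_{n-2}}=\frac{(n+19)(n+18)}{n(n-1)}\le\frac{23\cdot22}{4\cdot3}<70$ for $n\ge4$.
Comparing the two expansions proves the lemma.
\end{proof}

\begin{proof}[Proof of \eqref{eq:24harder}]
If $s\le\frac{10}3$, then \eqref{eq:24harder} is implied by \eqref{eq:24hard}, since its right side is at most $0$.
Let $s>\frac{10}3$.
Lemmas \ref{lem:F} and \ref{lem:G} give $\wt G-\wt F\ge840\left(s-\frac{10}3\right)q>0$.
With $\Delta(i/t)=t^{12}\Delta$ and $0<\Delta<q$, we conclude that
\[
t^{10}\left(\varphi\left(\frac it\right)-\frac{432}{\pi^2}\psi_{24}\left(\frac it\right)\right)
=\frac{864}{\pi^2}\cdot\frac{\wt G-\wt F}{\Delta^2}
>\frac{864\cdot840}{\pi^2q}\left(s-\frac{10}3\right)
=\frac{725760}\pi e^{2\pi t}\left(t-\frac{10}{3\pi}\right).
\]
This completes the proof of Theorem \ref{thm:24}.
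\end{proof}

\end{document}
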